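\documentclass[leqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\vep}{\varepsilon}
\newcommand{\lio}{\boldsymbol{\lambda}}

\begin{document}

\title[Local Fourier uniformity for null sets]{Local Fourier uniformity for
null sets without the two-point Chowla theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Liouville function $\lio$ satisfies
\[
\lim_{H\to\infty}\limsup_{M\to\infty}\frac1M\sum_{m\le M}\sup_{\alpha\in C}
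\bigg|\frac1H\sum_{h\le H}\lio(m+h)e^{2\pi ih\alpha}\bigg|=0
\]
for every closed set $C\subset\T$ of Lebesgue measure zero. Kanigowski,
Lema\'nczyk, Richter and Ter\"av\"ainen deduced this, for $M$ in a set of
logarithmic density one, from the two-point Chowla theorem at almost all
scales. Our proof uses no form of that theorem and has no exceptional scales.
Beyond classical facts about primes, it needs only the known case of a single
rational frequency. The same lemmas show that the estimate for any one set of
positive measure implies the estimate for $C=\T$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of
\cite{KLRT}, on short exponential sums of the Liouville function
$\lio(n)=(-1)^{\Omega(n)}$ whose frequency varies in a null set. We write
$\T=\R/\Z$, $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\Z$.
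The symbols $\E_{m\le M}$ and $\E^{\log}_{m\le M}$ denote averages with weights
$1/M$ and $1/(m\log M)$, respectively.

\subsection{Local 1-Fourier uniformity for small sets}

For $C\subset\T$, consider the statement
\begin{equation}\label{eq:ces}
\lim_{H\to\infty}\limsup_{M\to\infty}\E_{m\le M}\sup_{\alpha\in C}
\big|\E_{h\le H}\lio(m+h)e(h\alpha)\big|=0
\end{equation}
and its logarithmic version
\begin{equation}\label{eq:log}
\lim_{H\to\infty}\limsup_{M\to\infty}\E^{\log}_{m\le M}\sup_{\alpha\in C}
\big|\E_{h\le H}\lio(m+h)e(h\alpha)\big|=0,
\end{equation}
which follows from \eqref{eq:ces} by partial summation. For $C=\T$ these are
the two forms of Tao's local $1$-Fourier uniformity conjecture \cite{Ta1}. In
that case cancellation is known when $H$ grows with $M$, for instance when
$H\ge\exp((\log M)^{2/5+\vep})$, by work of Pilatte \cite{Pi}.

Matom\"aki, Radziwi\l{}\l{} and Tao \cite{MRT} proved \eqref{eq:ces} for finite
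$C$. McNamara \cite{McN} obtained \eqref{eq:log} for sets of box-counting
dimension less than $1$, and Huang, Xu and Ye \cite{HXY} for sets of packing
dimension less than $1$. Kanigowski, Lema\'nczyk, Richter and Ter\"av\"ainen
\cite[Theorem~1.3]{KLRT} then reached all closed null sets. They showed that
\eqref{eq:ces} holds for these sets when $M$ is restricted to a set
$\mathcal M$ of logarithmic density $1$, independent of $C$, and hence that
\eqref{eq:log} holds \cite[Corollary~1.1]{KLRT}. We prove their theorem with
$\mathcal M=\N$.

\begin{Th}\label{t:main}
If $C\subset\T$ is closed and $\Leb(C)=0$, then \eqref{eq:ces} holds.
\end{Th}

The deduction in \cite{KLRT} is brief, but it starts from the theorem of Tao
and Ter\"av\"ainen \cite{TT} that $\E_{m\le M}\lio(m)\lio(m+h)\to0$ at almost
all scales for each $h\neq0$. The alternative proof of \eqref{eq:log} in
\cite{KLRT} starts from the logarithmic form of this statement \cite{Ta}. These
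two-point theorems rest on \cite{MRT}, on exponential sums over primes, and on
the entropy decrement argument, and \cite{TT} also has to compare correlations
at different scales. A recent manuscript \cite{OA} announces the two-point
theorem at all scales; inserted into \cite{KLRT}, it would also give
Theorem~\ref{t:main}.

Our point is that the two-point theorems can be bypassed. We quote only the
prime number theorem, the textbook estimates for exponential sums over primes,
and \cite{MRT} at a fixed rational frequency. The last of these cannot be
avoided, since it is a special case of Theorem~\ref{t:main}.

Theorem~\ref{t:main} also contains \cite[Theorem~1.4]{KLRT}, without its
hypothesis of bounded prime volume. Indeed, a closed set on which
$\|q_n\alpha\|\to0$ pointwise, with $q_n\in\N$, is null: it is finite if
$(q_n)$ has a constant subsequence, and otherwise the Riemann--Lebesgue lemma
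applies to its indicator function.

Our lemmas give a quick proof of the complementary result as well.

\begin{Th}\label{t:opt}
Let $C\subset\T$ be a set whose closure has positive measure. If
\eqref{eq:ces} holds for $C$, then it holds for $\T$. The same is true of
\eqref{eq:log}.
\end{Th}

For \eqref{eq:log}, this was shown in \cite[Theorem~1.2]{KLRT} when $C$ has
non-empty interior, and in \cite[Theorem~4.1]{KLRT} for sets of positive
measure under the additional assumption that \eqref{eq:log} persists after
twisting by every Dirichlet character. We do not treat the higher-order results
of \cite{KLRT}, or its quantitative bound for sets of positive measure
\cite[Theorem~2.4]{KLRT}.

\subsection{Strategy of the proofs}

A compactness argument reduces Theorem~\ref{t:main} to a compact null set $K$
of irrationals. Suppose that $\lio$ correlates with $e(n\alpha(x))$ near $x$,
where $\alpha(x)\in K$. By multiplicativity and the Cauchy--Schwarz inequality,
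there are then many approximate relations
\[
p\beta_q=q\beta_p,\qquad\text{where }\beta_p=\alpha(z/p),
\]
for a suitable $z$ and primes $p,q$ of comparable size. B\'ezout's identity
turns these relations into a single $\gamma\in\T$ with $p\gamma\in K$ for a
positive proportion of the primes $p$. Vinogradov's theorem shows that no such
$\gamma$ exists.

The first step is the method of Daboussi \cite{DD}, K\'atai \cite{Ka} and
Bourgain--Sarnak--Ziegler \cite{BSZ}, which was applied to short intervals in
\cite{MRT,ALR}. Relations of the above kind were exploited in \cite{MRT2}. The
passage to the larger scale $z$ and to a common frequency $\gamma$ is due to
Walsh \cite{Wa}, and Lemma~\ref{l:count} below is an error-free variant of
\cite[Lemma~2.4]{Wa}. Walsh iterates this passage, with $H$ a power of $M$.
What we add is the observation that for a null set one step is enough, so that
$H$ need not grow with $M$. The proof of Theorem~\ref{t:opt} follows the plan
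of the proof of \cite[Theorem~1.2]{KLRT}.

\section{Proof of Theorem~\ref{t:main}}

For real $x\ge0$ and $H\ge1$, and for $\alpha\in\T$ and $E\subset\T$, put
\begin{gather*}
S_H(x,\alpha)=\frac1H\sum_{x<n\le x+H}\lio(n)e(n\alpha),\\
\Phi_H(E)=\limsup_{X\to\infty}\frac1X\int_0^X\sup_{\alpha\in E}
|S_H(x,\alpha)|\,dx,\qquad \Phi(E)=\limsup_{H\to\infty}\Phi_H(E),
\end{gather*}
with $\Phi(\emptyset)=0$. The set function $\Phi$ is monotone and finitely
subadditive. Rounding $H$ down changes $S_H$ by $O(1/H)$, so $\Phi$ may be
computed along integers $H$. For such $H$, the sum $S_H(x,\alpha)$ depends on
$x$ only through $\lfloor x\rfloor$. Thus \eqref{eq:ces} says that $\Phi(C)=0$.

The letter $P$ always denotes a power of $2$, and the \emph{block} $B_P$ is the
set of primes in $(P,2P]$. Constants implied by $\ll$ are absolute.

\subsection{Lemmas for Theorem~\ref{t:main}}

We begin with three known facts.

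\begin{Lemma}\label{l:mrt}
We have $\Phi(\{\xi\})=0$ for every rational $\xi\in\T$.
\end{Lemma}

\begin{proof}
By \cite[Theorem~1.3]{MRT}, for $10\le H\le X$ and any fixed frequency $\xi$,
\[
\frac1X\int_0^X|S_H(x,\xi)|\,dx\ll\frac{\log\log H}{\log H}
+\frac1{(\log X)^{1/700}}.\qedhere
\]
\end{proof}

\begin{Lemma}[Vinogradov]\label{l:vin}
Let $P_j\to\infty$ and $\gamma_j\in\T$, and suppose that
$P_j\|k\gamma_j\|\to\infty$ for every $k\in\N$. Then the points $p\gamma_j$,
$p\in B_{P_j}$, become equidistributed in $\T$ as $j\to\infty$.
\end{Lemma}

\begin{proof}
Let $F_N(\theta)=\sum_{p\le N}(\log p)e(p\theta)$ and $Q=(\log N)^{10}$. By
Dirichlet's theorem, $\theta=a/q+\beta$ with $(a,q)=1$, $q\le N/Q$ and
$|\beta|\le Q/(qN)$. The classical minor and major arc estimates
\cite[Theorem~3.1 and Lemma~3.1]{Va} state that, uniformly in $\theta$,
\begin{align*}
F_N(\theta)&\ll(\log N)^4\big(Nq^{-1/2}+N^{4/5}+N^{1/2}q^{1/2}\big)=o(N)
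&&\text{if }q>Q,\\
F_N(\theta)&=\frac{\mu(q)}{\varphi(q)}\sum_{n\le N}e(n\beta)+o(N)
&&\text{if }q\le Q.
\end{align*}
So if $|F_N(\theta)|\ge\delta N$ and $N$ is large, then $q$ and $N|\beta|$, and
hence $N\|q\theta\|$, are bounded in terms of $\delta$. The hypothesis
therefore gives $F_{2P_j}(\ell\gamma_j)-F_{P_j}(\ell\gamma_j)=o(P_j)$ for each
$\ell\in\N$. Since $\log p\sim\log P$ on $B_P$ and $|B_P|\sim P/\log P$, the
claim follows from Weyl's criterion.
\end{proof}

\begin{Lemma}[Tur\'an--Kubilius]\label{l:tk}
Let $\cP$ be a finite non-empty set of primes and $L=\sum_{p\in\cP}1/p$. If $H$
is large in terms of $\cP$, then for all $x\ge0$ and $\alpha\in\T$,
\[
\bigg|S_H(x,\alpha)+\frac1L\sum_{p\in\cP}\frac1p\,S_{H/p}(x/p,p\alpha)\bigg|
\le2L^{-1/2}.
\]
\end{Lemma}

\begin{proof}
Let $\omega(n)$ be the number of $p\in\cP$ dividing $n$. Since
$\lio(pm)=-\lio(m)$, the left-hand side equals
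\[
\bigg|\frac1H\sum_{x<n\le x+H}\Big(1-\frac{\omega(n)}L\Big)
\lio(n)e(n\alpha)\bigg|.
\]
The function $\omega$ is periodic, with mean $L$ and variance
$\sum_{p\in\cP}\frac1p(1-\frac1p)\le L$. Hence the periodic function
$|1-\omega/L|$ has mean at most $L^{-1/2}$.
\end{proof}

\subsection{Reduction to sets of irrationals}

\begin{Lemma}\label{l:red}
\textup{(i)} If $\Phi(E)=0$ and $\vep>0$, then $\Phi(U)\le\vep$ for some open
$U\supset E$.

\textup{(ii)} Let $C\subset\T$ be closed. If $\Phi(K)=0$ for every compact set
of irrationals $K\subset C$, then $\Phi(C)=0$.
\end{Lemma}

\begin{proof}
(i) Choose $J\in\N$ with $\Phi_J(E)\le\vep/2$, and let $U$ be the open
$\vep/(4\pi J)$-neighbourhood of $E$. Since
$|S_J(x,\alpha)|\le|S_J(x,\beta)|+2\pi J\|\alpha-\beta\|$, we have
$\Phi_J(U)\le\vep$. Cutting $(x,x+H]$ into intervals of length $J$ and a
shorter remainder gives $\Phi_H(U)\le\Phi_J(U)+J/H$. Now let $H\to\infty$.

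(ii) Enumerate the rationals in $\T$ as $\xi_1,\xi_2,\dots$. By
Lemma~\ref{l:mrt} and (i), there are open sets $U_i\ni\xi_i$ with
$\Phi(U_i)\le2^{-i}\vep$. The set $K=C\setminus\bigcup_{i\ge1}U_i$ is compact
and consists of irrationals, so it lies in an open set $U_0$ with
$\Phi(U_0)\le\vep$. Finitely many of $U_0,U_1,\dots$ cover $C$, whence
$\Phi(C)\le2\vep$.
\end{proof}

\subsection{Counting relations between frequencies}

For the rest of this section, $K\subset\T$ is a non-empty compact null set of
irrationals.

\begin{Lemma}\label{l:few}
Let $D(P)=\max_{\gamma\in\T}|\{p\in B_P\colon p\gamma\in K\}|$. Then
$D(P)=o(|B_P|)$ as $P\to\infty$.
\end{Lemma}

\begin{proof}
Suppose that $P_j\to\infty$, and that $p\gamma_j\in K$ for a proportion at
least $\delta>0$ of the primes $p\in B_{P_j}$. As $K$ is closed and null, these
points do not equidistribute. By Lemma~\ref{l:vin}, we may pass to a
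subsequence and find $k\in\N$ such that $k\gamma_j=t_j/P_j\bmod1$ with
$t_j\to t\in\R$.

By the prime number theorem, the points $kp\gamma_j=t_j\cdot p/P_j$ converge in
distribution to $tu\bmod1$, where $u$ is uniform on $[1,2]$. The set
$kK=\{k\alpha\colon\alpha\in K\}$ is closed, so $tu\bmod 1$ lies in $kK$ with
probability at least $\delta$. This is impossible for $t\ne0$ because $kK$ is
null, and for $t=0$ because $0\notin kK$.
\end{proof}

\begin{Lemma}\label{l:count}
Let $\vep>0$, and let $P$ be large in terms of $K$ and $\vep$. Then, for any
points $\beta_p\in K$ indexed by $p\in B_P$,
\[
\big|\{(p,q)\in B_P^2\colon p\beta_q=q\beta_p\}\big|\le\vep^2|B_P|^2.
\]
\end{Lemma}

\begin{proof}
Write $p\sim q$ if $p\beta_q=q\beta_p$. Given distinct $r,s\in B_P$, choose
integers $a,b$ with $ar+bs=1$, and put $\gamma=a\beta_r+b\beta_s$. If $p\sim r$
and $p\sim s$, then
\[
p\gamma=a\,p\beta_r+b\,p\beta_s=(ar+bs)\beta_p=\beta_p\in K.
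\]
So there are at most $D(P)$ such primes $p$. With $n=|B_P|$, the
Cauchy--Schwarz inequality now gives
\[
|\{(p,q)\colon p\sim q\}|^2\le n\sum_{r,s\in B_P}
|\{p\colon p\sim r,\ p\sim s\}|\le n\big(n^2+n^2D(P)\big),
\]
where the term $n^2$ accounts for $r=s$. By Lemma~\ref{l:few}, this is
$o(n^4)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

By Lemma~\ref{l:red}(ii), it is enough to prove that $\Phi(K)=0$.

Fix $\vep>0$. Let $\cP$ be a finite union of blocks $B_P$, each satisfying the
conclusion of Lemma~\ref{l:count}, with $L=\sum_{p\in\cP}1/p\ge\vep^{-2}$. Let
$H$ be an integer that is large in terms of $K$, $\vep$ and $\cP$, and let
$X>0$ be arbitrary. For every $x\ge0$, choose $\alpha(x)\in K$ and $c(x)$ of
modulus $1$, both depending only on $\lfloor x\rfloor$, such that
\[
c(x)S_H(x,\alpha(x))=\max_{\alpha\in K}|S_H(x,\alpha)|.
\]
By Lemma~\ref{l:tk},
\begin{equation}\label{eq:blocks}
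\frac1X\int_0^X\max_{\alpha\in K}|S_H(x,\alpha)|\,dx
\le2\vep+\frac1L\sum_{B_P\subset\cP}|I_P|,
\end{equation}
where
\[
I_P=\frac1X\sum_{p\in B_P}\frac1p\int_0^Xc(x)S_{H/p}\big(x/p,p\alpha(x)\big)\,dx.
\]

Fix one of the blocks $B=B_P$. Substituting $x=py$ in the term indexed by $p$,
we get $I_P=\frac1X\int_0^{X/P}T(y)\,dy$, where
\[
T(y)=\frac1H\sum_{y<m\le y+H/P}\lio(m)
\sum_{\substack{p\in B,\ py\le X\\ m\le y+H/p}}p\,c(py)\,e\big(mp\alpha(py)\big).
\]
Put $\kappa_H(\theta)=(1+H\|\theta\|/P)^{-1}$. A geometric sum
$\sum_me(m\theta)$ over an interval of length at most $H/P$ is
$\ll(H/P)\kappa_H(\theta)$. Applying the Cauchy--Schwarz inequality in $m$ to
remove $\lio(m)$, and expanding the square, we obtain
\begin{align*}
|T(y)|^2&\ll\frac1{HP}\sum_{p,q\in B}pq\,
\bigg|\sum_{y<m\le y+H/\max(p,q)}e\big(m(p\alpha(py)-q\alpha(qy))\big)\bigg|\\
&\ll\sum_{p,q\in B}\kappa_H\big(p\alpha(py)-q\alpha(qy)\big).
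\end{align*}
Now integrate, and substitute $y=z/(pq)$ in the term indexed by $(p,q)$. Since
$P^2\le pq\le4P^2$, this gives
\begin{equation}\label{eq:lift}
\int_0^{X/P}|T(y)|^2\,dy\ll\frac1{P^2}\int_0^{4PX}\sum_{p,q\in B}
\kappa_H\big(p\alpha(z/q)-q\alpha(z/p)\big)\,dz\le\frac{4X}PA_H,
\end{equation}
where
\[
A_H=\max_{(\beta_p)\in K^B}\sum_{p,q\in B}\kappa_H(p\beta_q-q\beta_p).
\]

The number $A_H$ does not depend on $X$, and it is non-increasing in $H$. As
$H\to\infty$, maximizing tuples converge along a subsequence to some
$(\beta_p)\in K^B$. Along this subsequence, a pair with $p\beta_q\ne q\beta_p$
contributes $o(1)$ to $A_H$, and any other pair contributes at most $1$. By
Lemma~\ref{l:count}, we therefore have $A_H\le2\vep^2|B|^2$ for all large $H$.
The Cauchy--Schwarz inequality and \eqref{eq:lift} yield
\[
|I_P|\ll\frac{A_H^{1/2}}P\ll\frac{\vep|B|}P\ll\vep\sum_{p\in B}\frac1p.
\]
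Summing over the blocks, we see that the right-hand side of \eqref{eq:blocks}
is $\ll\vep$. Hence $\Phi(K)\ll\vep$, and as $\vep$ was arbitrary,
$\Phi(K)=0$.\qed

\begin{Remark}
The bound for $K$ is uniform in $X$. It holds equally for every completely
multiplicative $f$ with $|f|\le1$, since the factors $f(p)$ that then appear in
Lemma~\ref{l:tk} are discarded together with $c(py)$. Properties specific to
$\lio$ enter only through Lemma~\ref{l:mrt}.
\end{Remark}

\section{Optimality of results}

Define $\Phi^{\log}$ like $\Phi$, but with the average
$\frac1{\log X}\int_1^X\cdots\frac{dx}x$, so that \eqref{eq:log} says that
$\Phi^{\log}(C)=0$. Since $\Phi^{\log}\le\Phi$, Lemmas~\ref{l:mrt}
and~\ref{l:red} hold for $\Phi^{\log}$, with the same proofs. For either kind
of average, the upper limit as $X\to\infty$ is unchanged when a bounded
integrand $F(x)$ is replaced by $F(x/p)$.

\begin{proof}[Proof of Theorem~\ref{t:opt}]
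Let $\Psi$ be either $\Phi$ or $\Phi^{\log}$, and suppose that $\Psi(C)=0$. By
continuity in $\alpha$ we may take $C$ closed, so that $\sigma=\Leb(C)>0$. By
Lemma~\ref{l:red}(ii), it suffices to show that $\Psi(K)=0$ for every compact
set $K$ of irrationals, null or not.

Given $\vep>0$, choose an open $U\supset C$ with $\Psi(U)\le\vep$. For each
$k\in\N$ we have $\inf_{\alpha\in K}\|k\alpha\|>0$, so Lemma~\ref{l:vin}
applies to every sequence $(\gamma_j)$ in $K$. It follows that, for all large
$P$ and all $\alpha\in K$, at least $\sigma|B_P|/2$ primes $p\in B_P$ satisfy
$p\alpha\in U$. Let $\cP$ be a finite union of such blocks with
$L=\sum_{p\in\cP}1/p\ge\vep^{-2}$.

For $\alpha\in K$, the primes $p\in\cP$ with $p\alpha\in U$ have reciprocal sum
at least $\sigma L/4$. Apply Lemma~\ref{l:tk} to this subset of $\cP$. As $\cP$
has only finitely many subsets, we find for all large $H$ and all $x\ge0$ that
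\[
\sup_{\alpha\in K}|S_H(x,\alpha)|\le\frac4{\sqrt{\sigma L}}
+\frac4{\sigma L}\sum_{p\in\cP}\frac1p\sup_{\beta\in U}|S_{H/p}(x/p,\beta)|.
\]
Averaging in $x$ and letting $H\to\infty$, we get
$\Psi(K)\le4\vep/\sqrt\sigma+4\Psi(U)/\sigma\le8\vep/\sigma$. Hence
$\Psi(K)=0$.
\end{proof}

\end{document}
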